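\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[paper=a4paper, margin=3.5cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\DeclareMathOperator{\Vol}{Vol}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\fC{\mathcal{C}}
\def\zz{\ZZ_2\times \ZZ_2}

\begin{document}
\title{Phylogenetic degrees for claw trees via Minkowski sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{group-based model, phylogenetic degree, polytope, volume, Minkowski sum}

\begin{abstract}
A group-based model of evolution on the $n$-claw tree defines a toric variety $X_{G,n}$, whose degree is the lattice volume of a polytope $P_{G,n}$. Dinu and Vodi\v{c}ka found this degree for $G\in\{\ZZ_2,\zz,\ZZ_3\}$. We give a short proof of their three formulas. We add a large product of simplices to $P_{G,n}$, compute the volume of the sum by elementary integrals, and return to $P_{G,n}$ using the polynomiality of volume. The facet descriptions of the polytopes $P_{G,n}$ are not assumed.
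\end{abstract}

\maketitle

\section{Introduction}

In phylogenetics, the history of a family of species is modelled by a tree with random mutations along its edges. The distributions that can arise at the leaves have an algebraic variety as their Zariski closure. When the mutation probabilities are invariant under a finite abelian group $G$ acting freely and transitively on the states, the model is called \emph{group-based}, and a Fourier transform makes the variety toric \cite{evans,ss}. We write $X_{G,n}$ for the variety of the $n$-claw tree, which has one inner vertex and $n$ leaves. Its degree, the \emph{phylogenetic degree}, is the lattice volume of a polytope $P_{G,n}$ contained in a product of simplices $\fC$.

Degrees for small trees were computed in \cite{examples}. Formulas for all claw trees and $G\in\{\ZZ_2,\zz,\ZZ_3\}$ are due to Dinu and Vodi\v{c}ka \cite{DV}, who went on to treat $\ZZ_2$ on arbitrary trees in \cite{DVJC}. The formula for $\ZZ_2$ also appears in \cite{ADD}, as the volume of the cut polytope of a cycle, and its known proof is already short. For the other two groups, the only proof we know is that of \cite{DV}. It starts from the facet descriptions of the polytopes, which are theorems in their own right: see \cite{jeroslow,bw} for $\ZZ_2$, \cite{h-rep} for $\zz$, and \cite{RH,RM} for $\ZZ_3$. One then removes from $\fC$ the pieces that lie beyond the facets. These pieces are large compared with $\fC$, so they overlap in many ways and run into its boundary. Most of the work in \cite{DV} goes into classifying the overlaps and measuring the truncated pieces.

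We keep from \cite{DV} the idea of cutting a product of simplices, but apply it to the Minkowski sum
$$P_m=P_{G,n}+(m-1)\fC\subset m\fC .$$
This polytope is obtained by shaving certain faces of $m\fC$ to a depth independent of $m$, as one application of the max-flow min-cut theorem shows for all three groups. For large $m$, two pieces can meet only if their faces do, and every volume we need is an integral of a polynomial over a standard simplex. Since the volume of $P_m$ is a polynomial in $m$, we may put $m=1$ in the answer. Neither the facet descriptions nor the overlaps at $m=1$ enter the argument.

The principle behind this is classical. The degree of the image of a rational map, multiplied by the degree of the map, differs from the expected value by a contribution of the base locus \cite[Proposition~4.4]{fulton}, and Aluffi \cite{aluffi} computes this contribution for monomial maps from Newton regions. Our argument is a polyhedral form of that principle, although it uses no intersection theory. The proof of Lemma~\ref{description} looks at $P_{G,n}$ from one vertex of $\fC$ at a time, in the manner of Gomory's corner polyhedra \cite{gomory}.

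The paper is organized as follows. Section~\ref{prel} contains the notation and two lemmas common to all three groups. Each later section proves one of the formulas of \cite{DV}.

\medskip
Section~\ref{secZ2} treats $\ZZ_2$ and ends with Corollary~\ref{degZ2}:

\medskip
{\bf Theorem.} For $n\ge3$, the variety $X_{\ZZ_2,n}$ has degree
$$\frac{n!}{2}-2^{n-2}.$$

Section~\ref{secZ22} treats $\zz$, the Kimura 3-parameter model, and ends with Corollary~\ref{degZ22}:

\medskip
{\bf Theorem.} For $n\ge3$, the variety $X_{\zz,n}$ has degree
$$\frac{(3n)!}{4\cdot 6^n}-3\cdot 2^{n-3}\sum_{i=0}^n (-2)^i \binom ni \frac{(3n)!}{(2n+i)!} + 3\cdot 4^{n-2}\binom{2n}{n}-n\cdot 4^{n-1}.$$

Section~\ref{secZ3} treats $\ZZ_3$ and ends with Corollary~\ref{degZ3}:

\medskip
{\bf Theorem.} For $n\ge3$, the variety $X_{\ZZ_3,n}$ has degree
$$\frac{(2n)!}{3\cdot 2^n}-2^{n+1}\cdot 3^{n-2}+n\cdot 3^{n-1}.$$

As in \cite{DV}, the underlying volume formulas are proved for all $n\ge2$. For $n=2$ they give $0$ and do not express a degree, since $P_{G,2}$ is not full-dimensional and $X_{G,2}\cong\PP^{|G|-1}$.

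\section{Preliminaries}\label{prel}

Throughout, $G\in\{\ZZ_2,\zz,\ZZ_3\}$ and $n\ge 2$. We put $q=|G|$, $d=(q-1)n$ and $[n]=\{1,\dots,n\}$. The element of $G^n$ with $g$ in position $i$ and $0$ elsewhere is written $gE_i$.

\subsection{The variety and its polytope}
Let $x^i_g$, for $i\in[n]$ and $g\in G$, be the coordinates of $\RR^{qn}$. For $a\in G^n$, let $x(a)$ be the point with $x^i_{a_i}=1$ for all $i$ and with all other coordinates $0$. These points are the vertices of a product of simplices $\fC$, whose dilates are
$$m\fC=\Bigl\{x\in\RR_{\ge0}^{qn}:\ \sum_{g\in G}x^i_g=m\text{ for all }i\in[n]\Bigr\}.$$
We identify $a$ with the vertex $x(a)$, and call it \emph{good} if $\sum_i a_i=0$ and \emph{bad} otherwise. The polytope $P=P_{G,n}$ is the convex hull of the good vertices. In Fourier coordinates, $X_{G,n}$ is the projective toric variety parametrized by the monomials whose exponents are the good vertices \cite{ss}.

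To measure a subset of $m\fC$, we drop one coordinate $x^i_g$ for each $i$ and let $\Vol$ be $d!$ times the Lebesgue measure in the remaining $d$ coordinates. The choice does not matter, because two choices differ by a unimodular affine map.

Drop the coordinates $x^i_0$, and let $L_{G,n}\subset\ZZ^d$ be the kernel of the homomorphism $\ZZ^d\to G$ sending the basis vector $e^i_g$ to $g$. It has index $q$, so the lattice volume of $P$ in $L_{G,n}$ is $\Vol(P)/q$. The good vertices lie in $L_{G,n}$, one of them is the origin, and for $n\ge3$ they generate $L_{G,n}$. Indeed, put $e^i_0=0$. Modulo the good vertices we have, for distinct $i,j,k$,
$$e^i_g\equiv-e^k_{-g}\equiv e^j_g,\qquad e^i_g+e^j_h\equiv-e^k_{-g-h}\equiv e^i_{g+h}.$$
Hence $g\mapsto e^1_g$ is a homomorphism from $G$ onto the quotient, which therefore has at most $q$ elements. The degree of a projective toric variety is the normalized volume of the convex hull of its exponents, in the lattice that they affinely generate \cite[Theorem~4.16]{sturmfels}. Thus
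\begin{equation}\label{degree}
\deg X_{G,n}=\Vol(P)/q\qquad\text{for }n\ge3.
\end{equation}

\subsection{Three classical facts}
The first is Minkowski's theorem \cite[Section~5.1]{schneider}: for polytopes $K,K'\subset\RR^d$, the volume of $K+tK'$ is a polynomial in $t$ on $[0,\infty)$. We apply it to
$$P_m=P+(m-1)\fC,\qquad m\ge1.$$
Write $f(m)\leadsto c$ if $f$ agrees, for all $m\ge6$, with a polynomial whose value at $m=1$ is $c$. The number $c$ is determined by $f$ and depends linearly on it. By Minkowski's theorem,
\begin{equation}\label{minkowski}
\Vol(P_m)\leadsto\Vol(P).
\end{equation}

The second is Dirichlet's integral over $\Delta_k=\{t\in\RR^k_{\ge0}:\sum_i t_i\le1\}$. For integers $l_0,\dots,l_k\ge0$,
\begin{equation}\label{dirichlet}
\int_{\Delta_k}\Bigl(1-\sum_i t_i\Bigr)^{l_0}\,t_1^{l_1}\cdots t_k^{l_k}\,dt=\frac{l_0!\,l_1!\cdots l_k!}{(k+l_0+l_1+\dots+l_k)!}.
\end{equation}

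The third is the bipartite form of the max-flow min-cut theorem \cite{FF}. Give the vertices of a bipartite graph nonnegative real capacities, and let $W$ be the least total capacity of a \emph{cover}, that is, of a set of vertices meeting every edge. Then the edges can be given nonnegative weights of total $W$ so that the weights at each vertex add up to at most its capacity.

\subsection{The inequalities of \texorpdfstring{$P_m$}{Pm}}\label{ineq}
We identify a face of $\fC$ with its vertex set, which is a product $F=F_1\times\dots\times F_n\subset G^n$. We shall shave faces of two kinds, all of whose vertices are bad.

\begin{Definition}
A \emph{block} is a face $a+H^n$, where $H$ is a maximal proper subgroup of $G$ and $\sum_i a_i\notin H$. For $q\ge3$, the \emph{bridge} $T(a,j)$ is the face formed by the $q-1$ bad vertices that agree with $a$ outside position $j$.
\end{Definition}

For $\ZZ_2$ and $\ZZ_3$ the blocks are the bad vertices, and for $\zz$ they are $n$-dimensional cubes. There are no bridges for $\ZZ_2$. Otherwise there are $nq^{n-1}$ of them, and they are edges for $\ZZ_3$ and triangles for $\zz$.

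To each block or bridge $F$ we attach the linear form
$$S_F(x)=\sum_{i=1}^n\sum_{g\notin F_i}x^i_g,$$
with one exception: for $G=\ZZ_3$ and a block $\{a\}$, we put $\gamma=-\sum_i a_i$ and
$$S_a(x)=\sum_{i=1}^n\bigl(x^i_{a_i+\gamma}+\tfrac12x^i_{a_i-\gamma}\bigr).$$

Near a bad vertex $a$, these forms look the same for all three groups. Put $\gamma=-\sum_i a_i$ and $z_i=x^i_{a_i+\gamma}$, and define $u_i,v_i$ as follows.
\begin{itemize}
\item For $\ZZ_2$, let $u_i=v_i=0$.
\item For $\zz=\{0,\alpha,\beta,\gamma\}$, let $u_i=x^i_{a_i+\alpha}$ and $v_i=x^i_{a_i+\beta}$.
\item For $\ZZ_3$, let $\alpha=\beta=-\gamma$ and $u_i=v_i=\frac12x^i_{a_i-\gamma}$.
\end{itemize}
In the last two cases $\alpha+\beta=\gamma$. Let $U,V,Z$ be the sums of the $u_i,v_i,z_i$ respectively. Then the forms of the blocks through $a$ are
$$Z+U\qquad\text{and}\qquad Z+V,$$
which coincide unless $G=\zz$, and the forms of the bridges $T(a,j)$ through $a$ are
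$$R_j=Z+U+V-u_j-v_j,\qquad j\in[n].$$
For $\ZZ_2$, all these expressions equal $Z$. We call this the \emph{local notation at $a$}.

\begin{Lemma}\label{description}
For every $m\ge1$,
$$P_m=\{x\in m\fC:\ S_F(x)\ge1\text{ for all blocks and bridges }F\}.$$
\end{Lemma}

\begin{proof}
The forms are nonnegative on $\fC$. For the inclusion $\subset$, it therefore suffices to show that the forms $Z+U$, $Z+V$, $R_j$ at a bad vertex $a$ are at least $1$ at every good vertex $b$. The entries of $b-a$ add up to $\gamma$. If one of them is $\gamma$, then $Z\ge1$ and we are done. Otherwise $G\ne\ZZ_2$, and $b-a$ has the entries $\alpha$ and $\beta$ in two different positions $i,k$. Then $U,V\ge1$ and $u_i+v_i=u_k+v_k=1$, which gives all the inequalities.

Conversely, let $x\in m\fC$ satisfy the inequalities. We claim that for every $a\in G^n$ there is a point $p\in P$ such that
\begin{equation}\label{dominate}
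p^i_g\le x^i_g\qquad\text{whenever }g\ne a_i.
\end{equation}
If $a$ is good, take $p=x(a)$. If $a$ is bad, use the local notation at $a$. Form the bipartite graph on two copies of $[n]$ in which the left vertex $i$, of capacity $u_i$, is joined to the right vertex $k$, of capacity $v_k$, whenever $i\ne k$. A cover that contains neither side entirely consists of everything but the two copies of some $j$. So the least capacity $W$ of a cover is one of the numbers $U$, $V$, $U+V-u_j-v_j$, and our assumption gives $Z+W\ge1$. Take edge weights $w_{ik}$ of total $W$ that respect the capacities, and put
$$p=\frac1{Z+W}\Bigl(\sum_i z_i\,x(a+\gamma E_i)+\sum_{i\ne k}w_{ik}\,x(a+\alpha E_i+\beta E_k)\Bigr),$$
omitting the second sum for $\ZZ_2$. This is a convex combination of good vertices. It satisfies \eqref{dominate} because $\sum_k w_{ik}\le u_i$, $\sum_k w_{ki}\le v_i$ and $Z+W\ge1$.

Now let $c=\sum c^i_gx^i_g$ be any linear form. Choose $a\in G^n$ with $c^i_{a_i}=\min_g c^i_g$ for all $i$, take $p$ as in the claim, and let $y=p+(m-1)x(a)\in P_m$. Since $\sum_g x^i_g=\sum_g y^i_g$ for all $i$,
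$$c(x)-c(y)=\sum_i\sum_{g\ne a_i}(c^i_g-c^i_{a_i})(x^i_g-p^i_g)\ge0.$$
Hence no hyperplane strictly separates $x$ from $P_m$, and $x\in P_m$.
\end{proof}

\subsection{The pieces that are cut off}
From now on $m\ge6$. For a block or bridge $F$, let
$$N_F=\{x\in m\fC:\ S_F(x)<1\},$$
and let $M$ be the union of the sets $N_F$ over all blocks $F$.

\begin{Lemma}\label{separation}
\begin{enumerate}
\item[(a)] If two or three faces, each a block or a bridge, have no common vertex, then their sets $N_F$ have no common point.
\item[(b)] The sets $N_T\setminus M$, where $T$ runs through the bridges, are pairwise disjoint.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) The faces are products, so for some $i$ their $i$-th factors have no common element. Then each $x^i_g$, $g\in G$, has coefficient at least $\frac12$ in one of their forms. On $m\fC$ the forms therefore add up to at least $m/2\ge3$, and they cannot all be less than $1$.

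(b) By (a), we need only consider two bridges $T(a,j)$ and $T(a,k)$, $j\ne k$, through a bad vertex $a$. On $m\fC\setminus M$ we have $R_j+R_k\ge(Z+U)+(Z+V)\ge2$.
\end{proof}

Lemmas~\ref{description} and~\ref{separation}(b) give
\begin{equation}\label{master}
\Vol(P_m)=\frac{d!}{((q-1)!)^n}\,m^d-\Vol(M)-\sum_{T\text{ bridge}}\Vol(N_T\setminus M).
\end{equation}
It remains to evaluate the right-hand side for each group and to apply \eqref{minkowski}.

\section{Phylogenetic degrees of \texorpdfstring{$X_{\ZZ_2,n}$}{Z2}}\label{secZ2}

Here the blocks are the $2^{n-1}$ bad vertices, and there are no bridges.

\begin{Theorem}
For $n\ge2$, we have $\Vol(P_{\ZZ_2,n})=n!-2^{n-1}$.
\end{Theorem}

\begin{proof}
In the local notation at a bad vertex $a$, the set $N_a$ is given by $z_i\ge0$ and $Z<1$, so $\Vol(N_a)=1$. These sets are disjoint by Lemma~\ref{separation}(a). Thus \eqref{master} reads $\Vol(P_m)=n!\,m^n-2^{n-1}$, and \eqref{minkowski} applies.
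\end{proof}

By \eqref{degree}, dividing by $2$ gives the degree.

\begin{Corollary}\label{degZ2}
For $n\ge3$, we have $\deg X_{\ZZ_2,n}=n!/2-2^{n-2}$.
\end{Corollary}

\section{Phylogenetic degrees of \texorpdfstring{$X_{\zz,n}$}{Z2xZ2}}\label{secZ22}

For each of the three subgroups $H$ of order $2$, half of the $2^n$ cosets of $H^n$ are blocks. So there are $3\cdot2^{n-1}$ blocks. Every bad vertex lies in exactly two of them, and it is their only common vertex. Hence exactly $3\cdot4^{n-1}$ pairs of blocks meet, and no three blocks have a common vertex.

\begin{Lemma}\label{z22-blocks}
We have
$$\Vol(M)\leadsto3\cdot2^{n-1}\sum_{i=0}^n(-2)^i\binom ni\frac{(3n)!}{(2n+i)!}-3\cdot4^{n-1}\binom{2n}{n}.$$
\end{Lemma}

\begin{proof}
Let $F$ be a block and put $t_i=\sum_{g\notin F_i}x^i_g$, so that $S_F=\sum_i t_i$. As unimodular coordinates on the $i$-th factor of $m\fC$ we take $t_i$, one $x^i_g$ with $g\notin F_i$, and one $x^i_g$ with $g\in F_i$. The last two range over $[0,t_i]$ and $[0,m-t_i]$. Therefore
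$$\Vol(N_F)=(3n)!\int_{\Delta_n}\prod_{i=1}^n(mt_i-t_i^2)\,dt=\sum_{i=0}^n(-2)^i\binom ni\frac{(3n)!}{(2n+i)!}\,m^{n-i},$$
where we expanded the product and used \eqref{dirichlet}.

Let $F,F'$ be the two blocks through a bad vertex $a$. In the local notation at $a$, the set $N_F\cap N_{F'}$ is given by $u_i,v_i,z_i\ge0$ and $U,V<1-Z$. The conditions $x^i_{a_i}\ge0$ are automatic, since $u_i+v_i+z_i<2$. Integrating first over $u$ and $v$ and then using \eqref{dirichlet}, we get
$$\Vol(N_F\cap N_{F'})=(3n)!\int_{\Delta_n}\Bigl(\frac{(1-Z)^n}{n!}\Bigr)^2dz=\binom{2n}{n}.$$
By Lemma~\ref{separation}(a), all other intersections of the sets forming $M$ are empty. Inclusion and exclusion finishes the proof.
\end{proof}

\begin{Lemma}\label{z22-bridge}
For every bridge $T$, we have $\Vol(N_T\setminus M)\leadsto4$.
\end{Lemma}

\begin{proof}
Write $T=T(a,j)$ with $a$ bad, and use the local notation at $a$. Let $y$ be the vector of the $3n-2$ coordinates occurring in $S_T$, and let $r=S_T$ be their sum. Thus $r=Z+U'+V'$, where $U'=U-u_j$ and $V'=V-v_j$. The other three coordinates are $u_j$, $v_j$ and $t=x^j_{a_j}$, and they satisfy $u_j+v_j+t=m-z_j$.

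Exactly three blocks meet $T$, namely $a+\{0,\beta\}^n$, $a+\{0,\alpha\}^n$ and $a+\alpha E_j+\{0,\gamma\}^n$. By Lemma~\ref{separation}(a) the others can be ignored. The forms of these three are
$$u_j+(Z+U'),\qquad v_j+(Z+V'),\qquad t+(z_j+U'+V').$$
Call the brackets $B_1,B_2,B_3$. They depend only on $y$, each is at most $r$, and their sum is $2r+z_j$.

Fix $y\ge0$ with $r<1$. The fibre of $N_T\setminus M$ over $y$ is given by
$$u_j\ge1-B_1,\qquad v_j\ge1-B_2,\qquad t\ge1-B_3.$$
These bounds are positive, so the conditions $u_j,v_j,t\ge0$ add nothing. In the coordinates $(u_j,v_j)$, the fibre is a right isosceles triangle with legs of length $(m-z_j)-(3-2r-z_j)=m-3+2r$. By \eqref{dirichlet},
\begin{align*}
\Vol(N_T\setminus M)&=(3n)!\int_{\Delta_{3n-2}}\frac{(m-3+2r)^2}{2}\,dy\\
&\leadsto(3n)!\int_{\Delta_{3n-2}}2(1-r)^2\,dy=4.\qedhere
\end{align*}
\end{proof}

\begin{Theorem}
For $n\ge2$, the volume $\Vol(P_{\zz,n})$ equals
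$$\frac{(3n)!}{6^n}-3\cdot2^{n-1}\sum_{i=0}^n(-2)^i\binom ni\frac{(3n)!}{(2n+i)!}+3\cdot4^{n-1}\binom{2n}{n}-n\cdot4^n.$$
\end{Theorem}

\begin{proof}
There are $n\cdot4^{n-1}$ bridges. Insert Lemmas~\ref{z22-blocks} and~\ref{z22-bridge} into \eqref{master} and apply \eqref{minkowski}.
\end{proof}

By \eqref{degree}, dividing by $4$ gives the degree.

\begin{Corollary}\label{degZ22}
For $n\ge3$, the variety $X_{\zz,n}$ has degree
$$\frac{(3n)!}{4\cdot 6^n}-3\cdot 2^{n-3}\sum_{i=0}^n (-2)^i \binom ni \frac{(3n)!}{(2n+i)!} + 3\cdot 4^{n-2}\binom{2n}{n}-n\cdot 4^{n-1}.$$
\end{Corollary}

\section{Phylogenetic degrees of \texorpdfstring{$X_{\ZZ_3,n}$}{Z3}}\label{secZ3}

Now the blocks are the $2\cdot3^{n-1}$ bad vertices, and each of the $n\cdot3^{n-1}$ bridges is an edge joining two of them. We treat the bridges as in Lemma~\ref{z22-bridge}, with segments in place of triangles.

\begin{Lemma}\label{z3-bridge}
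For every bridge $T$, we have $\Vol(N_T\setminus M)\leadsto-3$.
\end{Lemma}

\begin{proof}
Write the endpoints of $T$ as $a$ and $b=a+2E_j$, where $\sum_i a_i=2$ and $\sum_i b_i=1$. Put $y^i_g=x^i_{a_i+g}$. Then
\begin{align*}
r:=S_T&=y^j_1+\sum_{i\ne j}(y^i_1+y^i_2),\\
2S_a&=y^j_2+\Bigl(2y^j_1+\sum_{i\ne j}(2y^i_1+y^i_2)\Bigr),\\
2S_b&=y^j_0+\Bigl(2y^j_1+\sum_{i\ne j}(y^i_1+2y^i_2)\Bigr).
\end{align*}
Let $y$ be the vector of the $2n-1$ coordinates occurring in $r$. The other two satisfy $y^j_0+y^j_2=m-y^j_1$. The two large brackets $B_1,B_2$ depend only on $y$, each is at most $2r$, and their sum is $3r+y^j_1$.

Fix $y\ge0$ with $r<1$. By Lemma~\ref{separation}(a), only the blocks $\{a\}$ and $\{b\}$ matter. So the fibre of $N_T\setminus M$ over $y$ is given by $y^j_2\ge2-B_1$ and $y^j_0\ge2-B_2$, and again these bounds are positive. The fibre is a segment of length $(m-y^j_1)-(4-3r-y^j_1)=m-4+3r$. By \eqref{dirichlet},
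\begin{align*}
\Vol(N_T\setminus M)&=(2n)!\int_{\Delta_{2n-1}}(m-4+3r)\,dy\\
&\leadsto-3\,(2n)!\int_{\Delta_{2n-1}}(1-r)\,dy=-3.\qedhere
\end{align*}
\end{proof}

\begin{Remark}
The negative value is no contradiction. The polynomial in Lemma~\ref{z3-bridge} is $2n(m-1)-3$, and we only claim that it is a volume for $m\ge6$. Minkowski's theorem is applied to the whole of \eqref{master}, not to its separate terms.
\end{Remark}

\begin{Theorem}
For $n\ge2$, we have
$$\Vol(P_{\ZZ_3,n})=\frac{(2n)!}{2^n}-2^{n+1}\cdot3^{n-1}+n\cdot3^n.$$
\end{Theorem}

\begin{proof}
Let $a$ be a bad vertex. In the coordinates $x^i_g$ with $g\ne a_i$, the set $N_a$ is given by $x^i_g\ge0$ and $S_a<1$. The conditions $x^i_{a_i}\ge0$ are automatic, since the other coordinates add up to less than $2$. So the closure of $N_a$ is $\Delta_{2n}$ stretched by the factor $2$ along $n$ axes, and $\Vol(N_a)=2^n$. These sets are disjoint by Lemma~\ref{separation}(a), whence $\Vol(M)=2\cdot3^{n-1}\cdot2^n$. Insert this and Lemma~\ref{z3-bridge} into \eqref{master} and apply \eqref{minkowski}.
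\end{proof}

By \eqref{degree}, dividing by $3$ gives the degree.

\begin{Corollary}\label{degZ3}
For $n\ge3$, we have
$$\deg X_{\ZZ_3,n}=\frac{(2n)!}{3\cdot 2^n}-2^{n+1}\cdot 3^{n-2}+n\cdot 3^{n-1}.$$
\end{Corollary}

\end{document}
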